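\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\Flatten}{\textnormal{\textsc{Flatten}}}
\newcommand{\stitle}[1]{\vspace{1ex}\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nearly optimal Personalized PageRank from a single operation}
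\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Personalized PageRank (PPR) on undirected, unweighted graphs under
the $\eps$-error guarantee of Andersen, Chung, and Lang. Li, Xu, Yang, and Zhou
recently showed that, given idealized SDDM solves, $\eps^{-1-o(1)}$ work
suffices for every teleportation parameter $\alpha$. We give a short proof of
their theorem. Our algorithm keeps one vector and repeats one operation, an SDDM
solve on the vertices whose residual is above a threshold. A short recursion
chooses the thresholds, and its analysis rests on monotonicity and one cut
identity. The algorithm makes $O(1/\eps)$ graph queries and its output has
support volume at most $2/\eps$. The work bound also holds, still with no
dependence on $\alpha$, when the solves are only approximate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Personalized PageRank (PPR) scores each vertex by the probability that a random
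walk from a seed $s$ ends there, when the walk stops with probability $\alpha$
before each step. It originated in web search~\cite{PBMW99} and underlies the
local clustering method of Andersen, Chung, and Lang~\cite{ACL06,ACL07}. Their
Push algorithm reaches accuracy $\eps$ in $O(1/(\alpha\eps))$ time. Finding a
cluster of small conductance requires a small $\alpha$, so much effort has gone
into reducing the factor $1/\alpha$.

Fountoulakis et al.~\cite{FRSCM19} recast the task as $\ell_1$-regularized
optimization, and Fountoulakis and Yang~\cite{FY22} asked whether $1/\alpha$
can be replaced by $1/\sqrt\alpha$. Mart\'inez-Rubio, Wirth, and
Pokutta~\cite{MWP23} removed $\alpha$ altogether at a cost cubic in $1/\eps$.
Wei and Yang~\cite{WY26} lowered this to quadratic, up to logarithms, by solving
linear systems on a growing active set. Cui, Wei, and Yang~\cite{CWY26} and
Zhou~\cite{Zhou26} then answered the question of~\cite{FY22}. Finally, Li, Xu,
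Yang, and Zhou~\cite{LXYZ26} obtained $\eps^{-1-o(1)}$ work for all $\alpha$;
see Table~\ref{tab:ppr}. Theirs is the only earlier proof of this bound that we
know. It interleaves a modified Push with two kinds of solve, keeps a separate
state at every level of a recursion, and uses budgets to interrupt and restart
recursive calls. We therefore ask: \textit{can the active-set solve alone
achieve the same bound?}

\begin{table}[h]
\centering
\caption{Work bounds for local PPR. In this table, $\Ot$ hides powers of
$\log(1/(\alpha\eps))$.}
\label{tab:ppr}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\toprule
Method & Work \\
\midrule
\cite{ACL06,ACL07} & $O(1/(\alpha\eps))$ \\
\cite{MWP23} & $O(\eps^{-3})$ \\
\cite{WY26} & $\Ot(\eps^{-2})$ \\
\cite{CWY26,Zhou26} & $\Ot(1/(\sqrt\alpha\,\eps))$ \\
\cite{LXYZ26} & $\eps^{-1-o(1)}$, idealized solves \\
\midrule
\textbf{This work} & $\eps^{-1-o(1)}$, idealized or approximate solves \\
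\bottomrule
\end{tabular}
\end{table}

Accuracy is measured relative to the degrees $d_v$.

\begin{definition}[ACL $\eps$-error guarantee]\label{def:acl}
An estimate $\widehat\pi_s$ of the PPR vector $\pi_s$ meets the ACL
$\eps$-error guarantee when $|\widehat\pi_s(v)-\pi_s(v)|\le\eps d_v$ at all
vertices $v$.
\end{definition}

On a suitable star, any such estimate has $\Omega(1/\eps)$ nonzero
entries~\cite{LXYZ26}. We reprove the nearly matching upper bound
\cite[Theorem~1.2]{LXYZ26}, with the same subpolynomial factor and in the same
model, which is recalled in Section~\ref{sec:prelim}. Throughout,
$0<\alpha<1$, $0<\eps\le1$, and $L:=\log_2(4/\eps)$.

\begin{theorem}[Main result]\label{thm:main}
Given idealized SDDM solves, a deterministic algorithm meets the ACL
$\eps$-error guarantee with
\[
 \eps^{-1}\exp\bigl(O(\sqrt{L\log L})\bigr)=\eps^{-1-o(1)}
\]
work, uniformly in $\alpha$ and in the graph. It makes $O(1/\eps)$ graph
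queries, and the support of its output has volume at most $2/\eps$.
\end{theorem}

The output also carries the residual certificate of Lemma~\ref{lem:residual}.
It can therefore replace the output of Push in local clustering, as
in~\cite{WY26,LXYZ26}. A separate short argument removes the idealization.

\begin{corollary}\label{cor:approx}
With the Spielman--Teng solver in place of idealized solves, the guarantees of
Theorem~\ref{thm:main} hold for a randomized algorithm that is always correct.
The work bound then applies to the expected number of arithmetic operations.
\end{corollary}

\subsection{Overview of our method}\label{sec:overview}

Our only operation is the active-set step of Wei and Yang~\cite{WY26}. Given a
threshold $\lambda$, it takes the vertices with residual at least
$\lambda d_v$ and brings their residuals down to $\lambda d_v$ by one linear
solve. The excess lands on the boundary of this set. Repeating the step at a
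fixed $\lambda$ is slow: on a path, each solve may add only one vertex.

We take the remedy from Li et al.~\cite{LXYZ26}. Before a large solve, a
smaller recursive call spreads the excess out. Comparing the new solution with
twice the old one then shows that either the excess halves, or a set of large
volume becomes active or doubles its potential. No vertex can do this often.
This strategy, including the density to which the excess is spread, is theirs.

Our contribution is to carry it out without the supporting machinery, through
two changes. First, a recursive call is not confined to the active set of its
parent. It works on the same vector and the whole graph, at a \emph{higher
threshold}. Solves at higher thresholds never increase the parent's excess
(Lemma~\ref{lem:monotone}), so budgets, interruptions, restarts, and per-level
states are unnecessary. Second, we count doublings of the potential \emph{plus
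a constant}. A vertex may then become active at potential zero, so no pushes or
reserves are needed to give it a starting value. The comparison becomes a sum
over one cut (Lemma~\ref{lem:progress}), and the base case of the recursion
does nothing.

Section~\ref{sec:algorithm} gives the algorithm and derives
Theorem~\ref{thm:main} from two lemmas, which are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:approx} is needed only for
Corollary~\ref{cor:approx}.

\stitle{AI Declaration.} An AI model (Claude) produced the proofs and the text
of this paper.

\section{Preliminaries}\label{sec:prelim}

The input is a simple, undirected, unweighted graph $G=(V,E)$ and a seed $s$.
An isolated seed is answered by the unit vector $\ee_s$, and other isolated
vertices receive zero, so we assume all degrees are positive. Let $A$ be the
adjacency matrix, $\dd$ the degree vector, and $D$ the diagonal degree matrix.
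For a vector $y$ and $S\subseteq V$, put $y(S)=\sum_{v\in S}y_v$ and
$\vol(S)=\dd(S)$. Vector inequalities and positive parts $(\cdot)_+$ are
entrywise. With
\[
 M:=D-(1-\alpha)A=\alpha D+(1-\alpha)(D-A),
\]
the PPR vector is $\pi_s=\alpha DM^{-1}\ee_s$. Each principal submatrix
$M_{SS}$ is SDDM: it is symmetric, positive definite, and diagonally dominant,
with nonpositive off-diagonal entries. Its inverse is nonnegative, by the
Neumann series. Summing the rows of $M$ over $S$ gives the \emph{cut identity}
\begin{equation}\label{eq:cut}
 (My)(S)=\alpha\sum_{u\in S}d_uy_u
 +(1-\alpha)\sum_{\substack{uv\in E\\ u\in S,\ v\notin S}}(y_u-y_v).
\end{equation}

As in~\cite{LXYZ26}, arithmetic operations and graph queries (for a degree or a
neighbor) have unit cost. An \emph{idealized SDDM solve} returns
$M_{SS}^{-1}g$ exactly, for $\Ot(\vol(S))$ work. All our solves have
$\vol(S)\le2/\eps$, and from now on $\Ot$ hides only powers of $L$.

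We represent an estimate as $\alpha Dx$. We call $x$ the \emph{potential} and
$r=\ee_s-Mx$ its \emph{residual}. The following certificate goes back
to~\cite{ACL06}.

\begin{lemma}[Residual certificate]\label{lem:residual}
If $0\le r\le\eps\dd$, then $\alpha Dx$ meets the ACL $\eps$-error guarantee.
\end{lemma}

\begin{proof}
We have $\pi_s-\alpha Dx=\alpha DM^{-1}r$. As $M^{-1}\ge0$ and
$M\one=\alpha\dd$, this vector lies between $0$ and
$\eps\alpha DM^{-1}\dd=\eps\dd$.
\end{proof}

The next bound is the reason that $\alpha$ does not appear in the running time.
It plays the role of the potential bound in~\cite[Section~3]{LXYZ26}.

\begin{lemma}[Potential bound]\label{lem:height}
Let $G$ be connected. If $x\ge0$, $\vol(\supp x)\le2/\eps<\vol(V)$, and
$Mx\le\ee_w$ for some vertex $w$, then every entry of $x$ is at most $2/\eps$.
\end{lemma}

\begin{proof}
Take an edge $uv$ with $x_u>x_v$, and apply \eqref{eq:cut} to $x$ and
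$S=\{t:x_t\ge x_u\}$. Every term is nonnegative, so
\[
 1\ge(Mx)(S)\ge\alpha d_ux_u+(1-\alpha)(x_u-x_v)\ge x_u-x_v.
\]
Thus $x$ changes by at most $1$ along each edge. It vanishes somewhere, and a
shortest path from any vertex to a zero of $x$ has at most
$|\supp x|\le2/\eps$ edges.
\end{proof}

\section{The recursive algorithm}\label{sec:algorithm}

\subsection{Solving at a threshold}\label{sec:solve}

The state is a single potential $x$, initially zero, together with its residual
$r$. For $\lambda\ge0$, the current \emph{active set} and \emph{excess} at
threshold $\lambda$ are
\[
 H_\lambda:=\{v:r_v\ge\lambda d_v\},\qquad
 \mu_\lambda:=\sum_{v\in V}(r_v-\lambda d_v)_+ .
\]
The state changes only through the operation
\[
 \Solve(\lambda):\qquad
 x_H\leftarrow x_H+M_{HH}^{-1}(r-\lambda\dd)_H,
 \quad\text{where }H=H_\lambda .
\]

\begin{lemma}[Monotonicity]\label{lem:monotone}
$\Solve(\lambda)$ decreases no entry of $x$, leaves $r_v=\lambda d_v$ on $H$,
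and preserves $r\ge0$ and $r(V)\le1$. For every $0\le\sigma\le\lambda$, it
removes no vertex from $H_\sigma$ and does not increase $\mu_\sigma$.
\end{lemma}

\begin{proof}
The increment is nonnegative because $M_{HH}^{-1}\ge0$. By construction, the
new residual equals $\lambda d_v$ on $H$. Outside $H$ it can only rise, since
the off-diagonal entries of $M$ are nonpositive. So $r$ stays nonnegative and
no $\min\{r_v,\sigma d_v\}$ decreases; in particular, $H_\sigma$ loses no
vertex. The total $r(V)=1-\alpha\dd^{\mathsf T}x$ does not increase. Hence
neither does $\mu_\sigma=r(V)-\sum_v\min\{r_v,\sigma d_v\}$.
\end{proof}

\subsection{The complete algorithm}\label{sec:complete}

Fix the depth, the initial gap, and the ratio between successive scales as
\[
 \ell:=\bigl\lceil\sqrt{L/\log_2L}\,\bigr\rceil,\qquad
 q_0:=\frac{\eps}{2\ell},\qquad
 K:=\bigl\lceil q_0^{-1/\ell}\bigr\rceil .
\]
In Algorithm~\ref{alg:main}, a \emph{level-$k$ call} $\Flatten(k,\lambda,q)$
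works on a set of volume at most $K^k$ and brings the residual down to
$(\lambda+kq)\dd$. A \emph{round} is one pass through its loop. A round is
\emph{final} if $\theta=q$.

\begin{algorithm}[ht]
\caption{Local PageRank by threshold solves}\label{alg:main}
\small
\SetKwProg{Proc}{Procedure}{:}{}
\KwIn{$G$, $s$, $\alpha\in(0,1)$, and $\eps\in(0,1]$.}
\KwOut{An estimate meeting the ACL $\eps$-error guarantee.}
Search from $s$ until its component $C$ is exhausted or more than $2/\eps$
 adjacency entries have been read\;
\lIf{$\vol(C)\le2/\eps$}{\Return $\pi_s$, computed by one solve on $C$}
$x\leftarrow0$; $r\leftarrow\ee_s$; $\Flatten(\ell,\eps/2,q_0)$\;
\Return $\alpha Dx$\;
\BlankLine
\Proc{$\Flatten(k,\lambda,q)$}{
 \lIf{$k=0$}{\Return}
 \While{\textnormal{true}}{
  $\theta\leftarrow\max\{q,\ \mu_\lambda/K^{k-1}\}$\;
  $\Flatten(k-1,\lambda+\theta,\theta)$\;
  \lIf{$\theta=q$}{\Return}
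  $\Solve(\lambda)$\;
 }
}
\end{algorithm}

The initial search, and the solve on a small component, take $\Ot(1/\eps)$ work
and $O(1/\eps)$ queries. Neither $\pi_s$ nor the algorithm leaves the component
of $s$. For the analysis we may therefore assume that \emph{$G$ is connected
and $\vol(V)>2/\eps$}.

Every solve has threshold at least $\eps/2$. By Lemma~\ref{lem:monotone}, a
vertex whose potential is raised lies in $H_{\eps/2}$ and stays there. Since
$r\ge0$ and $r(V)\le1$, at all times
\begin{equation}\label{eq:support}
 \supp x\subseteq H_{\eps/2},\qquad \vol(H_{\eps/2})\le2/\eps .
\end{equation}

\subsection{Recursive guarantees and the main result}\label{sec:main}

The theorem needs two facts about a call: what it achieves, and how many rounds
it takes.

\begin{lemma}[Guarantees of a call]\label{lem:call}
Every call $\Flatten(k,\lambda,q)$ made by Algorithm~\ref{alg:main} has the
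following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*,itemsep=2pt]
\item Its parameters satisfy $q_0\le q\le\lambda\le(2\ell-k)q$.
\item During the call, $H_\lambda$ never shrinks, $\mu_\lambda$ never
increases, and $x$ keeps its entry value outside $H_\lambda$. Moreover,
$\vol(H_\lambda)\le K^k$ and $\mu_\lambda\le qK^k$ throughout.
\item When the call returns, $r\le(\lambda+kq)\dd$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Number of rounds]\label{lem:rounds}
Every call made by Algorithm~\ref{alg:main} has $O(\ell LK)$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recursion has depth $\ell$, so it terminates by Lemma~\ref{lem:rounds}.
At the end, Lemmas~\ref{lem:monotone} and~\ref{lem:call}(c) give
$0\le r\le(\eps/2+\ell q_0)\dd=\eps\dd$, and Lemma~\ref{lem:residual} applies.
The support bound is \eqref{eq:support}. The recursion reads only the adjacency
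lists of vertices in $H_{\eps/2}$, the degrees of their neighbors, and $d_s$.
Storing the answers limits it to $O(1/\eps)$ queries.

Keep the $O(1/\eps)$ vertices seen so far in a balanced search tree ordered by
$r_v/d_v$. Then listing $H_\lambda$, computing $\mu_\lambda$, and performing
$\Solve(\lambda)$ with its residual updates take $\Ot(1+\vol(H_\lambda))$ work.
By Lemmas~\ref{lem:call}(b) and~\ref{lem:rounds}, there is a $P=L^{O(1)}$ such
that each call has at most $PK$ rounds, and a level-$k$ round costs at most
$PK^k$ apart from the rounds of its descendants. There are at most
$(PK)^{\ell-k+1}$ rounds at level $k$. Since $K\le2(2\ell/\eps)^{1/\ell}$, the
total work is at most
\[
 \sum_{k=1}^{\ell}(PK)^{\ell-k+1}PK^k
 \le\ell\,(PK)^{\ell+1}
 \le\ell\,(2P)^{\ell+1}\Bigl(\frac{2\ell}{\eps}\Bigr)^{1+1/\ell}
 =\eps^{-1}\exp\bigl(O(\ell\log L+L/\ell)\bigr).
\]
Our choice of $\ell$ makes the exponent $O(\sqrt{L\log L})$.
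\end{proof}

\section{Proofs of the recursive guarantees}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:call}}{Proof of the call guarantees}}

\begin{proof}
(a) The root has $k=\ell$, $q=q_0$, and $\lambda=\ell q_0$, so it satisfies
(a). If a call satisfies (a), then $\theta\ge q$ gives
$q_0\le\theta\le\lambda+\theta\le(2\ell-k+1)\theta$, which is (a) for its
child.

(b) Every solve during the call, including those of its descendants, has
threshold at least $\lambda$ and so acts inside $H_\lambda$. The first sentence
of (b) thus follows from Lemma~\ref{lem:monotone}. Next, on entry to the call,
\begin{equation}\label{eq:entry}
 \mu_{\lambda-q}\le qK^k .
\end{equation}
At the root this holds because $r(V)=1\le q_0K^\ell$. For any other call it
holds by the parent's choice of $\theta$. By Lemma~\ref{lem:monotone},
\eqref{eq:entry} remains true throughout the call. Both bounds in (b) now
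follow from $\mu_\lambda+q\vol(H_\lambda)\le\mu_{\lambda-q}$.

(c) We use induction on $k$. For $k=0$, \eqref{eq:entry} gives
$r_v\le(\lambda-q)d_v+q\le\lambda d_v$. For $k\ge1$, the call returns
immediately after its child $\Flatten(k-1,\lambda+q,q)$, which leaves
$r\le(\lambda+q+(k-1)q)\dd$.
\end{proof}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:rounds}}{Proof of the round bound}}

Fix a call $\Flatten(k,\lambda,q)$ with $k\ge1$. Let $x^0,r^0$ be the state on
entry, and let $z=x-x^0$ be the potential gained since then. In a nonfinal
round, a single prime marks values just before the round's own
$\Solve(\lambda)$, and a double prime marks values just after it. Define
\[
 B:=H_\lambda''\setminus H_\lambda',\qquad
 U:=\{v:z_v''+q>2(z_v'+q)\},\qquad S:=B\cup U .
\]
The solve activates the vertices of $B$, and it more than doubles $z_v+q$ on
$U$. The next lemma says that it can leave a large excess only if $S$ is large.

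\begin{lemma}[Excess after a solve]\label{lem:progress}
In every nonfinal round, $\mu_\lambda''\le4\ell\theta\vol(S)$.
\end{lemma}

\begin{proof}
Put $y=z''-2z'$, so that $U=\{v:y_v>q\}$. By Lemma~\ref{lem:call}(b), $z'$
vanishes outside $H'_\lambda$, and hence so do $z''$ and $y$. Therefore
$U\subseteq H'_\lambda$ and $y=0$ on $B$. In particular, $y\ge0$ on $S$ and
$y\le q$ outside $S$. At most $\vol(S)$ edges leave $S$, so \eqref{eq:cut} and
$q\le\lambda$ give
\[
 (My)(S)\ge-q\vol(S)\ge-\lambda\vol(S).
\]
On the other hand, $My=(r^0-r'')-2(r^0-r')\le2r'-r''$, because $r^0\ge0$.
Together these yield
\begin{equation}\label{eq:compare}
 r''(S)-\lambda\vol(S)\le2r'(S).
\end{equation}
The solve leaves $r''=\lambda\dd$ on $H'_\lambda\supseteq U$, so all remaining
excess is on $B$, and the left side equals $\mu''_\lambda$. For the right side,
the child has just returned, so parts (c) and (a) of Lemma~\ref{lem:call} give
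$r'\le(\lambda+k\theta)\dd\le2\ell\theta\dd$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
At most one round is final. In any other round, the starting excess
$\mu=\mu_\lambda$ satisfies $\theta=\mu/K^{k-1}>q$. Call such a round
\emph{good} if $\mu''_\lambda\le\mu/2$, and \emph{bad} otherwise.

\emph{Good rounds.} By Lemma~\ref{lem:call}(b), the excess is at most $qK^k$
and never increases. A nonfinal round starts with $\mu>qK^{k-1}$. So at most
$1+\log_2K$ rounds are good.

\emph{Bad rounds.} In a bad round, Lemma~\ref{lem:progress} gives
$\mu/2<4\ell\mu\vol(S)/K^{k-1}$, that is,
\[
 \vol(S)>K^{k-1}/(8\ell).
\]
Since $H_\lambda$ never shrinks, a vertex $v$ lies in $B$ in at most one round.
The quantity $z_v+q$ starts at $q$ and never decreases. It is at most
$q+2/\eps$ by Lemma~\ref{lem:height}, which applies because of
\eqref{eq:support} and $Mx=\ee_s-r\le\ee_s$. Hence $v$ lies in $U$ in at most
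$\log_2(1+2/(\eps q_0))=O(L)$ rounds. All the sets $S$ are contained in the
growing set $H_\lambda$, whose volume is at most $K^k$, so their volumes sum to
$O(LK^k)$. Consequently only $O(\ell LK)$ rounds are bad.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extending the method to approximate solves}\label{sec:approx}

We use the following form of the Spielman--Teng theorem, where
$\|y\|_W=\sqrt{y^{\mathsf T}Wy}$.

\begin{lemma}[SDDM solver~\cite{ST14}]\label{lem:st}
Given an SDDM matrix $W$ with $n$ nonzero entries, a vector $c$, and
$0<\eta\le1/2$, a randomized algorithm uses $O(n\log^{O(1)}(2n)\log(1/\eta))$
arithmetic operations and, with probability at least $1/2$, returns $u$ with
$\|u-W^{-1}c\|_W\le\eta\|W^{-1}c\|_W$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Put $m=2/\eps$ and $\tau=q_0/(8m)$. Suppose first that the component of $s$ has
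volume greater than $m$.

\emph{Implementing a solve.} Let $H=H_\lambda$, $W=M_{HH}$,
$g=(r-\lambda\dd)_H$, and $c=g-\tau\one$. Then $\|c\|_1\le2$, and the
eigenvalues of $W$ are at most $2m$. Lemma~\ref{lem:height}, applied to the
columns of $W^{-1}$ extended by zero, puts the entries of $W^{-1}$ in $[0,m]$.
A successful run of Lemma~\ref{lem:st} with $\eta=\tau/(3m)$ therefore gives
\begin{equation}\label{eq:test}
 \|Wu-c\|_\infty\le\sqrt{2m}\,\eta\sqrt{c^{\mathsf T}W^{-1}c}\le3m\eta=\tau .
\end{equation}
We test $\|Wu-c\|_\infty\le\tau$ and repeat until it holds. As
$\log(1/\eta)=O(L)$, the expected cost is $\Ot(\vol(H))$. Now
$0\le g-Wu\le2\tau\one$, and we add $h=u_+$ to $x_H$.

If $h_v=0$, then $(g-Wh)_v\ge g_v\ge0$. Otherwise $h_v=u_v$, and $h\ge u$ gives
$(g-Wh)_v\ge(g-Wu)_v\ge0$. The column sums of $W$ are nonnegative, so also
$(g-Wh)(H)\le(g-Wu)(H)\le q_0/4$. Thus the increment is nonnegative, it leaves
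$r\ge\lambda\dd$ on $H$, and at most $q_0/4$ excess remains on $H$.

\emph{Effect on the analysis.} The proof of Lemma~\ref{lem:monotone} works with
$r\ge\lambda\dd$ on $H$ in place of equality, so Lemma~\ref{lem:call} and
\eqref{eq:compare} are unchanged. The left side of \eqref{eq:compare} is now at
least $\mu''_\lambda-q_0/4$. A nonfinal round starts with $\mu>q_0$, so a bad
round has $\mu/4<4\ell\theta\vol(S)$. The bound on the number of bad rounds
merely doubles.

\emph{Small components.} If the component $C$ has volume at most $m$, let
$H=C\setminus\{s\}$ and $W=M_{HH}$. The proof of Lemma~\ref{lem:height} again
puts the entries of $W^{-1}$ in $[0,m]$, since its columns, extended by zero,
vanish at $s$. We look for $u$ supported on $C$ with
$\|\ee_s-Mu\|_\infty\le\eps/2$.

If $\alpha\ge m^{-4}$, the spectrum of $M_{CC}$ lies in $[m^{-4},2m]$, and
Lemma~\ref{lem:st} with $\eta=m^{-O(1)}$ finds such a $u$; we test and repeat
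as before. Otherwise, put $b=\ee_s-\dd/\vol(C)$ on $C$. Use \eqref{eq:test}
with $c=b_H$ to find $w$ supported on $H$ with $|b-Mw|\le\tau\one$ on $H$. Then
$\|w\|_\infty\le m(1+\tau m)\le3m/2$. Since $b(C)=0$, the sum of $b-Mw$ over
$C$ is $-\alpha\dd^{\mathsf T}w$. Its entry at $s$ therefore has absolute value
at most $\tau m+3\alpha m^2/2\le1/(8m)+3/(4m)\le\eps/2$. So
$u=w+\one_C/(\alpha\vol(C))$, whose residual is $b-Mw$, works.

In both cases, $u'=u-(\eps/(2\alpha))\one_C$ has residual between $0$ and
$\eps\dd$. We output $(\alpha Du')_+$, which meets the ACL guarantee by
Lemma~\ref{lem:residual} and $\pi_s\ge0$.
\end{proof}

\end{document}
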